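# Online Bin Packing of Large Convex Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex polygons can be packed online into unit squares, by translation, with a polylogarithmic competitive ratio, provided that their widths are bounded away from 1. For arbitrary convex polygons, the best ratio was only known to lie between $\Omega(\sqrt{\log n/\log\log n})$ and the trivial bound $n$, the number of items. We show that it is $\Theta(n)$. Every deterministic algorithm can be forced to open $n/2$ bins for $n$ trapezoids that fit into two bins, and every randomized algorithm to open $n/4$ bins in expectation. This holds even if the contents of each bin may be rearranged at any time. For triangles with coordinates of $O(n)$ bits that fit into a single bin, we force $\Omega(\sqrt n)$ bins.

We also determine the order of the best ratio in every higher dimension and under rigid motions. For each fixed $d\ge3$, it is exactly $n$ under translations and $\Theta(n)$ under rigid motions. In the plane, rigid motions admit a constant competitive algorithm for convex polygons of all sizes.

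## 1 Introduction

Parts that are cut from sheets of wood, fabric or metal are seldom rectangular, and the grain of the material often fixes their orientation. If orders must be served as they come in, we arrive at *online translational bin packing*. Items appear one at a time, each must be translated into a unit square before the next is known, and the number of squares should be small.

For axis-parallel rectangles, constant competitive algorithms have been known for decades [6]. Aamand, Abrahamsen, Beretta and Kleist [3] showed that convex polygons are harder: every algorithm has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$. Recently, Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [2] gave an $O(\log^2 n)$-competitive algorithm for strip packing of convex polygons. For bin packing, they obtain the ratio $O(\delta^{-1}\log^2 n)$ if all items have width at most $1-\delta$. Without such an assumption, nothing better was known than giving each item a bin of its own, which is $n$-competitive.

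In this work, we close this exponential gap: the trivial algorithm is optimal up to a constant factor. We then answer the same question for rigid motions and for higher dimensions, see Table 1.

**Table 1.** Best deterministic competitive ratios for bin packing of convex objects in fixed dimension $d$.

| Dimension | Motions | Previously known | This work |
|---|---|---|---|
| $d=2$ | translations | $\Omega(\sqrt{\log n/\log\log n})$ [3], at most $n$ | $\Theta(n)$ [Thm 1] |
| $d\ge3$ | translations | as for $d=2$ | $n$ [Thm 3] |
| $d=2$ | rigid motions | $O(1)$ for diameter at most 1, see [3] | $O(1)$ [Thm 4] |
| $d\ge3$ | rigid motions | $O(1)$ for small diameter, by [12] | $\Theta(n)$ [Thm 3] |

**Convex polygons under translation.** Let $\mathrm{TransPack}_d$ denote online bin packing of convex polytopes into $d$-dimensional unit cubes by translations. Let $\mathrm{RigidPack}_d$ denote the variant that also allows arbitrary rotations. Our main result is the following.

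**Theorem 1.** *For every $n$ and every deterministic algorithm for $\mathrm{TransPack}_2$, there are $n$ trapezoids that fit into two bins and on which the algorithm uses at least $n/2$ bins. For randomized algorithms, the same holds with $n/4$ bins in expectation. Hence the best competitive ratio is $\Theta(n)$.*

The trapezoids are thin and almost as long as the diagonal of the bin. Each encodes an interval. Pairwise disjoint intervals fit into one bin, and so do nested intervals, but a triple that mixes the two patterns does not fit. The adversary decides which pattern an item belongs to only after its bin has been chosen.

This construction uses exponentially many bits per coordinate. A polynomial lower bound holds already for short coordinates and the simplest polygons.

**Theorem 2.** *For every $n$ and every deterministic algorithm for $\mathrm{TransPack}_2$, there are $n$ triangles with rational coordinates of $O(n)$ bits that fit into one bin and on which the algorithm uses more than $\sqrt{2n}-2$ bins.*

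These triangles have width at most $1-\delta$ with $\delta=2^{-O(n)}$. Thus the factor $\delta^{-1}$ in the bound of [2] cannot be replaced by $\log^c(1/\delta)$ for any $c<1/2$.

**Higher dimensions.** From dimension three on, the trivial algorithm is exactly optimal under translations, and rotations change the ratio by at most a constant factor.

**Theorem 3.** *Let $d\ge3$. For every $n$ and every deterministic algorithm, there are $n$ convex polytopes (tetrahedra if $d=3$) that fit into one bin and on which the algorithm uses*

1. *$n$ bins in the case of $\mathrm{TransPack}_d$,*
2. *at least $n/(2^d d!)$ bins in the case of $\mathrm{RigidPack}_d$.*

*For randomized algorithms, half of these bounds hold in expectation.*

**Rotations in the plane.** When rotations are allowed, one usually turns a diameter of the item horizontal and packs the bounding rectangle [3]. This is impossible for diameters in $(1,\sqrt2]$, which is the range of all our planar lower bounds. We show that such items can nevertheless be packed well.

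**Theorem 4.** *There is a deterministic algorithm for $\mathrm{RigidPack}_2$ with constant absolute competitive ratio.*

**Organization.** After reviewing earlier work, we fix terminology in Section 2. Sections 3 to 6 prove Theorems 1 to 4, in this order, and can be read independently.

### 1.1 Related work

**Rectangles and convex objects.** Online rectangle packing goes back to the shelf algorithms of Baker and Schwarz [5] and, for bins, to Coppersmith and Raghavan [6]. Han et al. [9] achieve the asymptotic ratio $2.5545$. Lassak and Zhang [12] pack small convex bodies online with constant density, using rotations.

For translations, the lower bound of [3] comes from an online sorting problem and holds even for tiny items. The algorithms of [2] build on the online sorting algorithm of Azar, Panigrahi and Vardi [4]. The paper [2] also proves a lower bound of $\Omega(n^{1/6})$ for a different objective, the volume of a box containing disks in $\mathbb R^3$.

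Large items are an obstacle offline as well. The bin packing guarantees of Kurpisz and Suter [11] for general convex polygons, and of Aamand, Abrahamsen and Bartlmae [1] for convex polyhedra, deteriorate polynomially in $1/\delta$. Merino and Wiese [13] study the knapsack problem for convex polygons with rotations. They classify polygons by how well the bounding rectangle fits along the diagonal, and we use a similar classification in Section 6.

**Orthogonal polygons.** Gerlach, Hennies and Kleist [8] prove lower bounds of $\Omega(n/\log n)$ for L-shapes and $n$ for Z-shapes, both of which are non-convex. Our adversaries use their technique of keeping a range of admissible parameters and shrinking it to one side after each placement. In particular, the tetrahedra of Section 5 play the role of their Z-shapes. For large symmetric L-shapes, they combine dyadic zones, following Devanur et al. [7], with the online interval coloring of Kierstead and Trotter [10]. We use this combination in Section 6.

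**Coloring and scheduling.** Nagy-György and Imreh [14] show that online coloring of 2-colorable 3-uniform hypergraphs can require $\lceil n/2\rceil$ colors. Theorem 1 realizes this phenomenon with convex polygons. Saha [15] proves a linear lower bound for non-preemptive machine minimization using nested time windows. Each round in Section 4 confronts the algorithm with a similar choice.

## 2 Notions: packings, competitive ratios, and offsets

**Packings.** An item is a convex polytope with nonempty interior that fits into the bin $[0,1]^d$ under the allowed motions. Items in a common bin must have disjoint interiors. We write $\mathrm{OPT}$ for the minimum number of bins of an offline packing.

**Competitive ratios.** An algorithm has *absolute* competitive ratio $f(n)$ if it uses at most $f(n)\cdot\mathrm{OPT}$ bins on every sequence of $n$ items. The *asymptotic* ratio allows an additive constant, which changes our lower bounds only by $O(1)$. For a randomized algorithm, we count the expected number of bins on a sequence that is fixed in advance.

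**Offsets.** A point $(x,y)$ has *height* $y$ and *offset* $y-x$. For a placed polygon $P$, let $[\mathrm{lo}_P(y),\mathrm{hi}_P(y)]$ be the set of offsets of its points at height $y$.

Let $P$ and $Q$ be convex polygons in one bin, both with interior points at height $1/2$. They are separated by a line that is not horizontal. So exactly one of them, say $P$, is *left of* the other, meaning that $\mathrm{lo}_P(y)\ge\mathrm{hi}_Q(y)$ at all heights that both meet. We repeatedly use the following consequence.

> If, at some height, a point of $P$ has a larger offset than a point of $Q$, then $P$ is left of $Q$.

Finally, $\alpha\ll\beta$ abbreviates $0<\alpha\le\beta/100$.

## 3 Linear lower bound for convex polygons – Proof of Theorem 1

We first define the trapezoids and study which of them can share a bin. Then we describe the adversary.

### 3.1 Trapezoids as intervals

For $b\ll a\ll1$, let $T(a,b)$ be the trapezoid with vertices
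$$(0,0),\quad (b/2,\,0),\quad (1-a,\,1-b),\quad (1-a-2b,\,1-b).$$
We think of it as the interval $[b,a]$. Its bounding box is $[0,1-a]\times[0,1-b]$, so the valid translations are the vectors $(p,q)\in[0,a]\times[0,b]$. With $z=q-p\in[-a,b]$, the placed trapezoid satisfies
$$\mathrm{lo}(y)=z-\frac b2+\frac{a-b/2}{1-b}\,(y-q),\qquad \mathrm{hi}(y)=z+\frac{a+b}{1-b}\,(y-q)\tag{1}$$
for $q\le y\le q+1-b$.

**Lemma 5.** *Every placement of $T(a,b)$ has the following properties.*

1. *It meets all heights in $[b,1-b]$, and all its offsets lie in $[-2a,2a]$.*
2. *Each horizontal cross-section has length at least $b/2$.*
3. *The function $\mathrm{lo}$ has slope at least $a/2$, and $\mathrm{hi}(y)\le z+2ay$.*
4. *$\mathrm{hi}(1-b)\ge b$.*

*Proof.* The first three properties can be read off from (1). For the last, we use $z\ge q-a$ and $a+b\le 1-b$ to get
$$\mathrm{hi}(1-b)=z+(a+b)-\frac{a+b}{1-b}\,q\ \ge\ (q-a)+(a+b)-q=b.\qquad\square$$

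In the next two lemmas, $T_i=T(a_i,b_i)$, and $\mathrm{lo}_i,\mathrm{hi}_i$ refer to the placement of $T_i$.

**Lemma 6.** *The trapezoids $T_1,\dots,T_k$ fit into one bin in each of the following cases.*

1. *(Disjoint intervals.) $b_1\ll a_1\ll b_2\ll a_2\ll\dots\ll b_k\ll a_k$.*
2. *(Nested intervals.) $b_1\ll b_2\ll\dots\ll b_k\ll a_k\ll\dots\ll a_2\ll a_1$.*

*Proof.* In the first case, translate $T_i$ by $(0,b_i)$. Its offsets then lie in $[b_i/2,\,2a_i]$, and these ranges are pairwise disjoint.

In the second case, translate $T_i$ by $(b_i,0)$, which is valid as $b_i\le a_i$. For $i<j$ and every common height $y$, Lemma 5(3) gives
$$\mathrm{hi}_j(y)\le -b_j+2a_jy<-\tfrac32b_i+\tfrac12a_iy\le\mathrm{lo}_i(y).\qquad\square$$

The second packing lets the trapezoids cross the diagonal. A trapezoid with much smaller parameters lies almost exactly on the diagonal and rules this out.

**Lemma 7.** *If $a_1\ll b_2\ll b_3\ll a_3\ll a_2$, then $T_1,T_2,T_3$ do not fit into one bin.*

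*Proof.* Suppose that they do. We first determine their order. For $i\in\{2,3\}$, Lemma 5 gives
$$\mathrm{hi}_i(1-b_i)\ge b_i>2a_1\ge \mathrm{hi}_1(1-b_i).$$
So both $T_2$ and $T_3$ are left of $T_1$. In particular, $\mathrm{lo}_2(b_2)\ge-2a_1$, and Lemma 5(3) yields
$$\mathrm{lo}_2(1/2)\ge-2a_1+\Big(\frac12-b_2\Big)\frac{a_2}2>\frac{a_2}5>2a_3\ge\mathrm{hi}_3(1/2).$$
Hence $T_2$ is left of $T_3$.

All three trapezoids meet the height $b_3$, where the cross-section of $T_3$ lies between the other two. Therefore
$$\frac{b_3}2\le \mathrm{hi}_2(b_3)-\mathrm{lo}_1(b_3)\le b_2+2a_2b_3+2a_1<\frac{b_3}{10},$$
a contradiction. $\square$

### 3.2 The adversary

Before step $i$, the adversary holds a *window* $W_i$ of $2^{n-i+2}-2$ consecutive negative integers, starting with an arbitrary such window $W_1$. It sets $\ell_i=\min W_i$ and $m_i=\ell_i+|W_i|/2$, and presents
$$T_i=T(a_i,b_i)\qquad\text{with}\qquad b_i=100^{\ell_i},\quad a_i=100^{m_i}.$$
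Then it makes one of two moves.

- It *passes* $T_i$ by setting $W_{i+1}=\{k\in W_i: k>m_i\}$.
- It *enters* $T_i$ by setting $W_{i+1}=\{k\in W_i:\ell_i<k<m_i\}$.

Both sets have $|W_i|/2-1$ elements, as required. For all $j>i$, passing $T_i$ ensures $a_i\ll b_j$, and entering $T_i$ ensures $b_i\ll b_j\ll a_j\ll a_i$.

*Proof of Theorem 1.* By Lemma 6, the passed items fit into one bin and the entered items into another. So $\mathrm{OPT}\le2$ for every sequence of moves.

Call an item *critical* if

- it is passed, and its bin contains no earlier passed item, or
- it is entered, and its bin contains an earlier passed item.

A bin contains at most one critical item of the first kind. By Lemma 7, a critical item of the second kind is the last item that its bin receives. Thus every bin contains at most two critical items.

Once the algorithm has chosen the bin of $T_i$, exactly one of the two moves makes $T_i$ critical. Against a deterministic algorithm, the adversary always makes this move. All $n$ items are then critical, so at least $n/2$ bins are used.

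Against a randomized algorithm, we choose the moves in advance by independent fair coins. The items $T_1,\dots,T_i$ and their bins do not depend on the $i$th coin, so $T_i$ is critical with probability $1/2$. The expected number of bins is therefore at least $n/4$, and the same holds for some fixed outcome of the coins.

The matching upper bound is given by the trivial algorithm. $\square$

**Remark 8.** The proof never uses the positions chosen by the algorithm. It remains valid if only the assignment to bins is irrevocable. In that model, the deterministic ratio $n/4$ is tight up to an additive $1/2$ for $n\ge 2$. Indeed, FirstFit uses one bin if $\mathrm{OPT}=1$. Otherwise, no two items that end up alone in their bins fit together, so there are at most $\mathrm{OPT}$ such items. FirstFit then uses at most $(n+\mathrm{OPT})/2\le(n/4+1/2)\,\mathrm{OPT}$ bins.

## 4 Lower bound for triangles with short coordinates – Proof of Theorem 2

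We present the triangles in rounds. Any triangle from an earlier round confines those of the current round so much that its bin accepts only one of them.

For $0\le\sigma\le1/100$ and $b\ll1$, consider the triangle
$$\Delta(\sigma,b)=\{(x,y): 0\le y\le1-b,\ \ \sigma y\le y-x\le(\sigma+2b)y\}.$$
Its width is $(1-\sigma)(1-b)$, so the valid translations are $(p,q)\in[0,\sigma+b-\sigma b]\times[0,b]$. The apex then has offset $z=q-p\le b$, and
$$\mathrm{lo}(y)=z+\sigma(y-q),\qquad \mathrm{hi}(y)=z+(\sigma+2b)(y-q)\le\sigma y+3b.\tag{2}$$
All offsets have absolute value at most $\sigma+3b$.

A *guard* for $\Delta(\sigma,b)$ is another item in its bin that meets all heights in $[b,1-b]$ and has all offsets in $[-b/100,\,b/100]$.

**Lemma 9.** *If $\Delta(\sigma,b)$ has a guard, then $\mathrm{lo}(y)\ge\sigma y-b/50$ at all its heights, and $\mathrm{hi}(1-b)\ge\sigma(1-b)+b$.*

*Proof.* By (2), we have $\mathrm{hi}(1-b)\ge-p+(\sigma+2b)(1-b)\ge b-2b^2>b/100$. So the triangle is left of its guard, and $\mathrm{lo}(b)\ge-b/100$. The first claim follows because $\mathrm{lo}$ has slope $\sigma\le 1/100$. The second follows from the first, since the cross-section at height $1-b$ has length $2b(1-b-q)\ge1.9\,b$. $\square$

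**The adversary.** Let $K$ be minimal with $K(K+1)/2\ge n$. Round $k\le K$ consists of $k$ triangles, and we stop after $n$ triangles in total. The second parameters $b_{k,1},\dots,b_{k,k}$ in round $k$ are fixed in advance by
$$b_{K,1}=10^{-3},\qquad b_{k,j+1}=b_{k,j}/100,\qquad b_{k,1}=b_{k+1,k+1}/1000.$$
Every round starts with $\sigma=0$. Suppose that the algorithm places $\Delta(\sigma,b)$ with apex offset $z$.

- If $z\le b/4$, we call the triangle *low* and increase $\sigma$ by $b/2$.
- If $z>b/4$, we call it *high* and increase $\sigma$ by $3b$.

All coordinates have $O(K^2)=O(n)$ bits. In round $k$ we have $\sigma\le4b_{k,1}$, so all offsets have absolute value at most $7b_{k,1}$. Hence a triangle is a guard for all triangles of later rounds in its bin.

Let $\Delta=\Delta(\sigma,b)$ precede $\Delta'=\Delta(\sigma',b')$ in the same round. Then $b'\ll b$, and summing the increments gives
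$$\sigma+0.5\,b\le\sigma'\le\sigma+0.54\,b\ \text{ if $\Delta$ is low},\qquad \sigma'\ge\sigma+3b\ \text{ if $\Delta$ is high}.\tag{3}$$

**Lemma 10.** *A bin that is nonempty at the start of a round receives at most one triangle in this round.*

*Proof.* Suppose that it receives $\Delta$ and $\Delta'$ as above. Both have a guard. Let $h=1-b$. We use (2), (3) and Lemma 9.

If $\Delta$ is low, then
$$\mathrm{lo}_\Delta(h)\le\sigma h+b/4<\mathrm{lo}_{\Delta'}(h)\le\mathrm{hi}_{\Delta'}(h)\le\sigma h+0.57\,b<\mathrm{hi}_\Delta(h).$$
If $\Delta$ is high, then
$$\mathrm{lo}_\Delta(b)>b/4>\sigma'b+3b'\ge\mathrm{hi}_{\Delta'}(b)\qquad\text{and}\qquad \mathrm{lo}_\Delta(h)\le\sigma h+b<\mathrm{lo}_{\Delta'}(h).$$
In both cases each triangle is left of the other, which is impossible. $\square$

**Lemma 11.** *All presented triangles fit into one bin.*

*Proof.* Translate a triangle $\Delta(\sigma,b)$ of round $k$ by $(0,q)$, where $q=b$ if it is low and $q=b_{k,k}$ if it is high. The offsets of round $k$ then lie in $[b_{k,k},\,7b_{k,1}]$. These ranges are disjoint for different rounds.

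Let $\Delta$ precede $\Delta'$ in one round, with translations $(0,q)$ and $(0,q')$, and let $y$ be a common height. If $\Delta$ is low, then
$$\mathrm{lo}_\Delta(y)\ge\sigma y+0.99\,b>\sigma'y+3b'\ge\mathrm{hi}_{\Delta'}(y).$$
If $\Delta$ is high, then $q\le q'\le y$ and $\sigma+2b\le\sigma'\le1$, so
$$\mathrm{hi}_\Delta(y)\le q+\sigma'(y-q)\le q'+\sigma'(y-q')=\mathrm{lo}_{\Delta'}(y).\qquad\square$$

*Proof of Theorem 2.* By Lemma 10 and induction, the algorithm has used at least $k$ bins after $k$ complete rounds. The number $k$ of complete rounds satisfies $(k+1)(k+2)/2>n$, so $k>\sqrt{2n}-2$. By Lemma 11, $\mathrm{OPT}=1$. $\square$

## 5 Lower bounds in higher dimensions – Proof of Theorem 3

We use flat tetrahedra that reach from a space diagonal of the cube to one of its edges, like the pages of a book. Their shape determines their angle around the diagonal, even if rotations are allowed. The algorithm must put some of the thickness of each page on one side of its ideal plane, and all later pages are turned towards this side.

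Throughout this section, constants hidden in $O(\cdot)$ depend only on $d$, and $\varepsilon\in(0,1/10)$ is sufficiently small in terms of $d$.

Let $o=(\frac12,\frac12,\frac12)$. For $\tau\in[\frac14,\frac34]$ and $0<r\le\varepsilon^2$, let $P(\tau,r)$ be the tetrahedron with vertices
$$v_0=(r,r,r),\quad v_1=(1-r,1-r,1-r),\quad v_2=(1,\tau,0),\quad v_3=o+(0,r/2,0).$$
The linear function $f_\tau(x,y,z)=y-\tau x-(1-\tau)z$ vanishes at $v_0,v_1,v_2$ and equals $r/2$ at $v_3$. We have $x\ge z$ on the tetrahedron, and
$$f_{\tau'}=f_\tau-(\tau'-\tau)(x-z).\tag{4}$$

Given signs $s_1,\dots,s_n\in\{\pm1\}$, define
$$r_i=\varepsilon^{2i},\qquad\tau_1=\tfrac12,\qquad\tau_{i+1}=\tau_i+s_i\varepsilon^i,\qquad P_i=P(\tau_i,r_i).$$
The $i$th item is $P_i\times[0,1]^{d-3}$. It depends only on $s_1,\dots,s_{i-1}$. For $j>i$, we have
$$\sqrt{r_i}/2\le s_i(\tau_j-\tau_i)\le2\sqrt{r_i}.\tag{5}$$

**Lemma 12.** *For every choice of signs, all items fit into one bin by translation.*

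*Proof.* It suffices to consider $d=3$. Translate $P_i$ by $(0,-s_ir_i,0)$, which keeps it in the cube. On this translate, $s_if_{\tau_i}\le-r_i/2$ and $|f_{\tau_i}|\le3r_i/2$. For $j>i$, (4) and (5) show that on the translate of $P_j$,
$$s_if_{\tau_i}\ge s_if_{\tau_j}\ge-3r_j/2>-r_i/2.\qquad\square$$

The *middle slice* of a placed item is its intersection with the subspace $x_4=\dots=x_d=1/2$, viewed in $\mathbb R^3$. For $d=3$, it is the item itself. Given a constant $\kappa$, a *standard copy* of $P=P(\tau,r)$ is a set $g(P)$, where $g$ is an invertible affine map with
$$\|g(p)-p\|\le\kappa r\ \text{ for all }p\in P\qquad\text{and}\qquad|f_\tau(g(v_3))-f_\tau(g(o))|\ge r/4.$$

**Lemma 13.** *There is a constant $\kappa=\kappa(d)$ with the following property. Let $P\times[0,1]^{d-3}$ be placed in the bin by an isometry. After applying one of the $2^dd!$ symmetries of the bin, the middle slice is a standard copy of $P$, and its interior points are interior points of the item. For translations, no symmetry is needed.*

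*Proof.* A valid translation changes each of the first three coordinates by at most $r$ and fixes the others. This settles the last claim. Now consider an isometry with linear part $L$.

*Step 1: Reduction to three dimensions.* This step is void for $d=3$. Let $w_3=L(v_1-v_0)$ and $w_k=Le_k$ for $4\le k\le d$. Each vector $\pm w_3\pm\dots\pm w_d$ joins two points of the bin and has squared length at least $d-12r$. So each of its entries has absolute value in $[1-12r,1]$.

Fix a coordinate, and consider the absolute values of the entries of $w_3,\dots,w_d$ in it. Let $S$ be their sum and $c$ the second largest. Both $S$ and $S-2c\ge0$ lie in $[1-12r,1]$, so $c\le6r$. Thus, in each coordinate, one vector has the entry $\pm1+O(r)$ and all others have entries $O(r)$.

Since $w_4,\dots,w_d$ are unit vectors, a symmetry of the bin gives $Le_k=e_k+O(r)$ for all $k\ge4$. By orthogonality, $L=\operatorname{diag}(A,I)+O(r)$ for an orthogonal $3\times3$ matrix $A$. As the item lies in the bin, the last $d-3$ entries of the translation vector are $O(r)$.

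Consequently, for each $p\in P$, exactly one point $(p,t)$ is mapped into the middle slice. Here $t$ depends affinely on $p$ and has entries $1/2+O(r)$. So the slice is $g(P)$ for an affine map $g$ with linear part $A+O(r)$, and its interior points are interior to the item.

*Step 2: The vertices.* The map $g$ preserves distances in $P$ up to $O(r)$. Hence $g(v_0)$ and $g(v_1)$ are within $O(r)$ of opposite corners of the cube. After reflecting coordinates, these corners are $\mathbf 0$ and $\mathbf 1=(1,1,1)$. After permuting coordinates, $\xi=g(v_2)$ satisfies $\xi_1\ge\xi_2\ge\xi_3$.

The equation $\|\xi-\lambda\mathbf 1\|^2-\|v_2-\lambda\mathbf 1\|^2=O(r)$ holds for $\lambda\in\{0,1\}$. Its left side is affine in $\lambda$, so it also holds for $\lambda=\xi_2$. This gives
$$\big[(1-\xi_2)^2-(\xi_1-\xi_2)^2\big]+\big[\xi_2^2-(\xi_2-\xi_3)^2\big]+(\tau-\xi_2)^2=O(r).$$
The two brackets are at least $(1-\xi_1)(1-\xi_2)\ge0$ and $\xi_3\xi_2\ge0$, respectively. It follows first that $\xi_2\in[\frac15,\frac45]$, and then that $1-\xi_1$ and $\xi_3$ are $O(r)$. Subtracting the equations for $\lambda=0$ and $\lambda=1$ gives $\xi_1+\xi_2+\xi_3=1+\tau+O(r)$. Hence $\xi=v_2+O(r)$. Since $o$ is the midpoint of $v_0v_1$ and $v_3=o+O(r)$, every point of $P$ is moved by $O(r)$.

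*Step 3: The thickness.* The linear part of $g$ is orthogonal up to $O(r)$, and by Step 2 it equals the identity up to $O(r)$ on the plane $f_\tau=0$. So it maps a unit normal $\nu$ of this plane to $\pm\nu+O(r)$. Therefore $|f_\tau(g(v_3))-f_\tau(g(o))|=r/2+O(r^2)\ge r/4$. $\square$

In a standard copy, some point $m\in\{g(o),g(v_3)\}$ satisfies $|f_\tau(m)|\ge r/8$. We fix such a point and call the sign of $f_\tau(m)$ the *side* of the copy.

**Lemma 14.** *For $i<j$, a standard copy of $P_i$ with side $s_i$ and any standard copy of $P_j$ have a common interior point.*

*Proof.* We find a segment in the first copy $g(P_i)$ that pierces a face of the second. Write $r=r_i$ and $F=s_if_{\tau_j}$.

The first copy contains a point $m=o+O(r)$ with $s_if_{\tau_i}(m)\ge r/8$. It also contains $c=g((o+v_2)/2)$. At $c$, we have $x=\frac34+O(r)$, $z=\frac14+O(r)$ and $f_{\tau_i}=O(r)$.

Let $m'$ be the first point on the segment from $m$ to $c$ with $x-z\ge r$. It is reached after an $O(r)$ fraction of the segment. So at $m'$ we have $x-z=O(r)$ and $s_if_{\tau_i}\ge r/8-O(r^2)$. By (4) and (5),
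$$F(m')\ge r/8-O(r^{3/2})\ge r/10,\qquad F(c)\le O(r)-\sqrt r/6\le-r/10.$$
The projection of the segment $m'c$ to the $xz$-plane lies in the triangle $\{0\le z\le x\le1\}$, at distance at least $r/2$ from its boundary.

The second copy has a face $\Phi$ whose vertices are within $O(r_j)=O(\varepsilon^2r)$ of $\mathbf 0$, $\mathbf 1$ and $(1,\tau_j,0)$. As $\varepsilon$ is small, the projection of $\Phi$ contains that of $m'c$ in its interior, and $|F|<r/10$ on $\Phi$. Since $F$ is strictly monotone in $y$, the points $m'$ and $c$ lie strictly on opposite sides of the plane of $\Phi$. Hence $m'c$ crosses $\Phi$ transversally, at a point in the relative interior of both.

A plane weakly separating the two copies would contain this point. It would then contain both $m'c$ and $\Phi$, which is impossible. So the interiors of the copies intersect. $\square$

*Proof of Theorem 3.* By Lemma 12, $\mathrm{OPT}=1$. When an item is placed, we label it with its bin and a symmetry given by Lemma 13. Call the $i$th item *blocking* if $s_i$ is the side of the resulting standard copy. By Lemma 14, no later item has the same label as a blocking item. Thus a bin contains at most one blocking item under translations, and at most $2^dd!$ under rigid motions.

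Against a deterministic algorithm, we choose $s_i$ after the $i$th placement so that every item is blocking. Against a randomized algorithm, we choose the signs in advance by independent fair coins. Each item is then blocking with probability $1/2$, and averaging gives a fixed sequence with the claimed expectation. $\square$

## 6 A constant competitive algorithm with rotations – Proof of Theorem 4

We rotate and scale the plane so that the bin is $B=\{|x|+|y|\le1\}$. For an item $K$, fix a longest segment in it. Let $D$ be the length of this segment, let $\rho=2-D$, and let $w$ be the extent of $K$ orthogonal to the segment. Then $K$ lies in a $D\times w$ rectangle, has area at least $Dw/2$, and each of its points is within distance $w$ of the segment.

**Lemma 15.** *Let $K$ be placed in $B$, with $\rho\le1/8$. After turning the bin by a multiple of $90^\circ$, the item lies in $\{|y|\le2\rho+w\}$ and meets both lines $x=\pm1/2$.*

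*Proof.* In the coordinates $x+y$ and $x-y$, the bin is $[-1,1]^2$, and the longest segment has squared length $2D^2\ge8-8\rho$. So its extent $e\le2$ in either coordinate satisfies $e\ge e^2/2\ge2-4\rho$. In both coordinates, its endpoints are thus within $4\rho$ of two opposite corners. Turn these corners to $(x,y)=(\pm1,0)$. The endpoints then satisfy $|y|\le2\rho$ and $|x|\ge1-4\rho$. $\square$

Let $\eta=10^{-6}$. We assign each item to the first of the following classes that applies:

- *short*, if $D\le1$;
- *wide*, if $w\ge\eta$;
- *thin*, if $w\le\rho/16$;
- *tight*, otherwise.

The classes use separate bins, and we show that each needs $O(\mathrm{OPT})$ of them.

### 6.1 Short, wide, and thin items

We replace a short item by its $D\times w$ rectangle, aligned with the sides of the bin, and use a shelf algorithm as in [5]. That is, we round heights up to the side length of the bin divided by a power of two, and fill both shelves and bins by NextFit. For total area $A$, this takes $O(A+1)=O(\mathrm{OPT})$ bins.

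A wide item has area at least $\eta/2$. Giving each its own bin therefore takes $O(\mathrm{OPT})$ bins.

**Lemma 16.** *The thin items can be packed online into $O(\mathrm{OPT})$ bins.*

*Proof.* A thin item has *level* $j\ge1$ if $2^{-j}<\rho\le2^{1-j}$. In every bin, we reserve the zone $2^{-j-2}\le y\le2^{-j-1}$ for level $j$. We stack the $D\times w$ rectangles of this level in these zones by NextFit, horizontally and centered at $x=0$. They stay in the bin, because $|x|\le1-\rho/2$ and $0<y<\rho/2$.

As $w\le2^{-j-3}$, each used zone of level $j$ except the last is filled to at least half its height. It thus holds items of total area $\Omega(2^{-j})$. In any packing, the items of level $j$ in one bin have total area $O(2^{-j})$. This follows from Lemma 15 for $j\ge4$ and is trivial for $j\le3$. Hence every level uses only the first $O(\mathrm{OPT})$ bins. $\square$

### 6.2 Tight items

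A tight item satisfies $\rho/16<w<\eta$. So Lemma 15 applies, with $2\rho+w\le33w$.

Define the *clearance* $\mu(K)$ as the maximum, over all placements of $K$ in $B$, of the smallest $y$-coordinate of $K$. It is attained by compactness. If $\mu(K)>0$, we use a placement attaining it. This placement avoids the line $y=-1/2$, so by Lemma 15 it lies in $\{\mu(K)\le y\le33w\}$. If $\mu(K)\le0$, we use any placement in $\{|y|\le33w\}$. We associate with $K$ the interval
$$J(K)=\big[\max\{\mu(K),0\},\ 33w\big].$$
Items with disjoint intervals have disjoint placements.

Kierstead and Trotter [10] give an online algorithm that colors intervals with at most $3\omega-2$ colors, such that intervals of equal color are disjoint. Here $\omega$ is the largest number of intervals with a common point. We run it on the intervals $J(K)$ and open one bin per color.

It remains to show that $\omega=O(\mathrm{OPT})$. The next lemma is the step that fails without rotations. It turns distance from the center into distance from the whole diagonal.

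**Lemma 17.** *Let $K$ be placed in $B\cap\{|y|\le h\}\cap\{y\ge c+\sigma x\}$, where $c>0$, $|\sigma|\le1$ and $8h|\sigma|\le c$. Then $\mu(K)\ge c/2$.*

*Proof.* By symmetry, assume that $\sigma=\tan\theta$ with $0\le\theta\le\pi/4$. Apply the rigid motion
$$x'=x\cos\theta+y\sin\theta+\sin\theta,\qquad y'=y\cos\theta-x\sin\theta-2h\sin\theta.$$
On $K$, we have $y'\ge(c-2h\sigma)\cos\theta\ge c/2$. Moreover,
$$\begin{aligned}y'+x'&=(y+x)(\cos\theta-\sin\theta)+\sin\theta+2(y-h)\sin\theta\le\cos\theta,\\ y'-x'&=(y-x)(\cos\theta+\sin\theta)-\sin\theta-2(y+h)\sin\theta\le\cos\theta.\end{aligned}$$
Thus $|x'|+|y'|\le1$, and the image lies in $B\cap\{y\ge c/2\}$. $\square$

**Lemma 18.** *For every $\lambda\ge0$, a bin of any packing contains $O(1)$ tight items $K$ with $\lambda\in J(K)$.*

*Proof.* Consider a tight item in the position of Lemma 15. Its area is at least $3w/4$, so some vertical cross-section has length at least $3w/8$. The length of the cross-section is a concave function of $x$, on an interval that contains $[-\frac12,\frac12]$ and lies in $[-1,1]$. Its value at $x=0$ is thus at least a third of its maximum, hence at least $w/8$.

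At most one item contains the center of the bin in its interior. Each other tight item can be brought, by one of the four turns of the bin, into the position of Lemma 15 with its cross-section at $x=0$ in $\{y\ge0\}$. Fix one turn. Let $K_1,\dots,K_m$ be the corresponding items with $\lambda\in J(K_i)$, ordered from bottom to top along $x=0$. Their extents satisfy $w_i\ge\lambda/33$. Assume that $m\ge2$.

Let $y=c+\sigma x$ be a line separating $K_{m-1}$ from $K_m$. Adding up the cross-sections below it gives
$$c\ge\sum_{i<m}\frac{w_i}8\ge\max\Big\{\frac{w_{m-1}}8,\ \frac{(m-1)\lambda}{264}\Big\}.$$
The item $K_{m-1}$ lies below the line and has points with $x=\pm\frac12$ and $y\ge-33w_{m-1}\ge-264c$. Therefore $|\sigma|\le530c$.

The item $K_m$ lies in $\{|y|\le h\}$ for $h=33\eta$, and so $c\le h$. By the choice of $\eta$, Lemma 17 applies to $K_m$ and gives $\lambda\ge\mu(K_m)\ge c/2>0$. Together with $c\ge(m-1)\lambda/264$, this yields $m\le529$. $\square$

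Applying Lemma 18 to the bins of an optimal packing gives $\omega=O(\mathrm{OPT})$. This completes the proof of Theorem 4.

## 7 Conclusion and open problems

We determined the order of the best competitive ratio for online bin packing of convex polytopes in every fixed dimension $d\ge2$, under translations and under rigid motions. It is constant for rigid motions in the plane and linear in all other cases, with or without randomization. In particular, translational bin packing of convex polygons is exponentially harder than strip packing.

Some finer questions remain for translations in the plane. The best deterministic ratio lies between $n/4$ and $n$, and we do not know the leading constant. For triangles, and for polygons whose coordinates have polynomially many bits, it lies between $\Omega(\sqrt n)$ and $n$. Finally, for widths at most $1-\delta$, it would be interesting to find the best dependence on $\delta$ of a ratio that is polylogarithmic in $n$.
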